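\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\bv}{\mathbf v}
\newcommand{\by}{\mathbf y}
\newcommand{\bh}{\mathbf h}
\newcommand{\dimM}{\dim_{\mathrm M}}
\newcommand{\dimbe}{\dim_{\mathrm{Be}}}
\newcommand{\dimL}{\dim_{\mathrm{LH}}}
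\newcommand{\dimdH}{\dim_{\mathrm{DH}}}
\newcommand{\dimdP}{\dim_{\mathrm{DP}}}
\newcommand{\dima}{\dim_{\mathrm A}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title[Bedford--McMullen type sets with arbitrary digits]
{Dimensions of Bedford--McMullen type sets in $\Z^d$ with arbitrary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an expanding integer matrix that is diagonal or, more generally,
a rational direct sum of conformal blocks. For every finite digit set
$\La\subset\Z^d$ and every starting point in $\Z^d$, we determine the mass,
Beurling, discrete packing and Assouad dimensions and both discrete Hausdorff
dimensions of the forward orbit under the maps $x\mapsto Mx+\omega$,
$\omega\in\La$. Arbitrary overlaps are allowed. We also determine the lower
entropy index for all Bedford--McMullen sponges and for all systems with at
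most two expansion rates, and its window variant in every case. This extends
a theorem of Miao and Xu for planar Bedford--McMullen digit sets.
The two Hausdorff dimensions coincide and are given by a variational formula
whose data vary with the digit level. This dependence is needed already for
a sponge in $\Z^3$. For a Jordan block, the two Hausdorff dimensions can differ.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The carpets of Bedford~\cite{Bedford} and McMullen~\cite{McMullen} are the
simplest self-affine sets whose dimensions depend on the placement of the
digits. Kenyon and Peres carried their theory over to sponges in $\R^d$ and
direct sums of conformal toral endomorphisms~\cite{KP}, and to planar sofic
sets~\cite{KPsofic}. Fraser and Howroyd~\cite{FH} found the Assouad dimension
of sponges. Das and Simmons~\cite{DS} showed that, when the linear parts are
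allowed to differ, the Hausdorff dimension of a sponge in $\R^3$ may exceed
the supremum of the dimensions of its invariant measures.

We consider the expanding version of these constructions. Let $M$ be an
expanding integer $d\times d$ matrix, let $\La\subset\Z^d$ be finite and
nonempty, and let $z\in\Z^d$. Put $\La_0=\{0\}$ and
\[
\La_k=\La+M\La+\dots+M^{k-1}\La,\qquad
\cO=\cO_\La^+(z)=\bigcup_{k\ge1}(M^kz+\La_k).
\]
Thus $\cO$ is the forward orbit of $z$ under the maps $x\mapsto Mx+\omega$,
$\omega\in\La$. Such reverse iterated function systems go back to
Strichartz~\cite{Str}. Their dimension theory for similarities was developed
by Allen, Cruttwell, Hare and R\"onning~\cite{ACHR}, by Deng~\cite{Deng},
and by Miao and Xu~\cite{MX1}.

We recall the relevant dimensions from \cite{BT,MX}. Let $N_r(A)$ be the least
number of balls of radius $r$ that cover $A$. Changing the norm, or using
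packing numbers, alters it only by a bounded factor. Put
$V_n=\Z^d\cap[-2^{n-1},2^{n-1})^d$, $S_1=V_1$, and $S_n=V_n\setminus V_{n-1}$
for $n\ge2$. The \emph{mass} and \emph{Beurling dimensions} of
$A\subseteq\Z^d$ are
\[
\dimM A=\lim_{R\to\infty}\frac{\log\#(A\cap B(0,R))}{\log R},\qquad
\dimbe A=\limsup_{R\to\infty}\sup_{\zeta}\frac{\log\#(A\cap B(\zeta,R))}{\log R},
\]
provided that the first limit exists. The \emph{Assouad dimension} $\dima A$
is the infimum of the $\alpha$ for which
$N_r(A\cap B(\zeta,R))\lesssim(R/r)^\alpha$ uniformly in $\zeta$ and $1\le r<R$.

For a finite set $F\subset\Z^d$, let $\mathscr H_\alpha(F)$ be the least value
of $\sum r_i^\alpha$ over covers of $F$ by lattice cubes of integer sides
$r_i\ge1$. Put $\nu_\alpha(A,n)=2^{-n\alpha}\mathscr H_\alpha(A\cap S_n)$.
The \emph{discrete Hausdorff dimension} and its \emph{lower} variant are
\[
\dimdH A=\inf\Big\{\alpha>0:\sum_n\nu_\alpha(A,n)<\infty\Big\},\qquad
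\dimL A=\inf\{\alpha>0:\nu_\alpha(A,n)\to0\}.
\]
The \emph{discrete packing dimension} and the \emph{lower entropy index} are
\begin{align*}
\dimdP A&=\inf\Big\{\alpha\ge0:\sup_{1\le r\le2^{n(1-\eps)}}
(r2^{-n})^\alpha N_r(A\cap S_n)\to0\text{ for all }\eps\in(0,1)\Big\},\\
\delta(A)&=\inf\Big\{\alpha\ge0:\inf_{1\le r\le2^{n(1-\eps)}}
(r2^{-n})^\alpha N_r(A\cap S_n)\to0\text{ for some }\eps\in(0,1)\Big\}.
\end{align*}
Using $V_n$ in place of $S_n$ in the last line defines the window index
$\delta^V(A)\ge\delta(A)$.

The closest earlier work is that of Miao and Xu~\cite[Theorems 1.2 and 1.3]{MX}.
They computed the seven quantities $\dimM$, $\dimbe$, $\dima$, $\dimdH$,
$\dimL$, $\dimdP$ and $\delta$ of $\cO$ when $d=2$, $M=\diag(m,n)$ and
$\La\subseteq\{0,\dots,m-1\}\times\{0,\dots,n-1\}$. We remove the restrictions
on $d$ and on $\La$, and we enlarge the class of matrices. The statement needs
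some notation.

We call $M$ \emph{block-conformal} if it is diagonalizable over $\mathbb C$
and any two eigenvalues that are conjugate over $\mathbb Q$ have the same
modulus. This class includes all expanding diagonal integer matrices and
corresponds to the setting of~\cite{KP}. Let $m_1>\dots>m_s>1$ be the distinct
moduli of the eigenvalues, and let $\R^d=E_1\oplus\dots\oplus E_s$ be the
corresponding invariant splitting. Write $x^{(j)}$ for the component of $x$
in $E_j$, and set
\[
\pi_jx=x^{(1)}+\dots+x^{(j)},\qquad a_j=\frac1{\log m_j},\qquad
\pi_0=0,\qquad a_0=0.
\]
For $0\le i\le j\le s$, the size of the largest fibers is measured by
\[
G_{ij}(k)=\max_u\#\pi_j(\La_k\cap\pi_i^{-1}u),\qquad
\gamma_{ij}=\lim_{k\to\infty}\frac1k\log G_{ij}(k).
\]

The dependence on $z$ comes from periodic points of the projected systems.
For $0\le i<s$, a \emph{state of rank $i$} is a point $v\in\pi_i\Z^d$,
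labeled by $i$, whose set of loops
\[
L_k(v)=\{y\in\La_k:M^kv+\pi_iy=v\}
\]
is nonempty for some $k\ge1$. There are finitely many states
(Lemma~\ref{carries}), so we may fix $k_0\ge1$ with $L_{k_0}(v)\ne\emptyset$
for all of them. The unique state of rank $0$ is denoted by $o$, and
$L_k(o)=\La_k$. For states $v,v'$ of ranks $i\ge i'$, write $v\to v'$ if
$v'\in\pi_{i'}(M^kv+\La_k)$ for some $k\ge0$. We adjoin a symbol $*$ with
$*\to*$, and write $*\to v'$ if $v'\in\pi_{i'}(M^kz+\La_k)$ for some $k\ge0$.
The relation $\to$ is reflexive and transitive.

An \emph{itinerary} is a step function $\bv$ on $(0,a_s)$ that takes each of
its values on an interval and has the following two properties. On
$(a_i,a_{i+1})$, each value is $*$ or a state of rank $i$; and
$*\to\bv(\xi')\to\bv(\xi)$ whenever $\xi<\xi'$. Values at jump points are
ignored. For an orbit point of size at most $e^T$, one should think of
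$\bv(\xi)$ as the state visited near the digit level $\xi T$. The symbol $*$
indicates that the word does not reach that level.

For a finite nonempty $D\subset\Z^d$ and $w\in(0,\infty)^s$, we use the nested
sums of Kenyon and Peres. Put $Z_s=1$ on $D$ and
\[
Z_{j-1}(u)=\Big(\sum_{u'\in\pi_jD,\ \pi_{j-1}u'=u}Z_j(u')^{1/w_j}\Big)^{w_j}
\quad(u\in\pi_{j-1}D),\qquad Z(D,w)=Z_0(0).
\]
For a state $v$, with $k\to\infty$ through multiples of $k_0$, set
\[
\beta_j(v)=\lim\frac1k\log\#\pi_jL_k(v),\qquad
P_v(w)=\lim\frac1k\log Z(L_k(v),w),
\]
and put $\beta_j(*)=P_*(w)=0$. All these limits exist
(Section~\ref{sec:prelim}). Finally, let
\[
j(\xi,t)=\#\{1\le j\le s:ta_j\le\xi\},\qquad
\Phi_\bv(t)=\int_0^{a_s}\beta_{j(\xi,t)}(\bv(\xi))\,d\xi,\qquad
\Phi(t)=\max_\bv\Phi_\bv(t).
\]
Let $\cR=\{a_i/a_j:0\le i<j\le s\}$, and let $\mathscr W$ be the set of
nondecreasing functions $W\colon(0,\infty)\to(0,\infty)$ with $\int_0^1W=1$.

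\begin{theorem}\label{main}
Let $M$ be block-conformal, let $\La\subset\Z^d$ be any finite nonempty set,
and let $z\in\Z^d$. Then
\begin{align*}
\dimM\cO&=\Phi(0),&
\dimbe\cO&=\sum_{i=0}^{s-1}(a_{i+1}-a_i)\gamma_{is},\\
\dimdP\cO&=\max_{t\in\cR}\frac{\Phi(t)}{1-t},&
\dima\cO&=\sum_{j=1}^sa_j\gamma_{j-1,j},
\end{align*}
and
\begin{equation}\label{H formula}
\dimL\cO=\dimdH\cO=\max_\bv\inf_{W\in\mathscr W}\int_0^{a_s}
P_{\bv(\xi)}\big(W(\xi/a_1),\dots,W(\xi/a_s)\big)\,d\xi.
\end{equation}
Moreover,
\begin{equation}\label{delta formula}
\sup_\bv\inf_{0\le t<1}\frac{\Phi_\bv(t)}{1-t}\le\delta(\cO)\le
\delta^V(\cO)=\min_{0\le t<1}\frac{\Phi(t)}{1-t}.
\end{equation}
\end{theorem}

The maximum defining $\Phi(t)$ reduces to a finite one (Lemma~\ref{shape}).
For instance, $\dimM\cO$ is the largest value of
$\sum_{i=0}^p(a_{i+1}-a_i)\beta_s(v_i)$ over chains
$*\to v_p\to\dots\to v_0$ in which $v_i$ has rank $i$. In the next two cases a
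single itinerary dominates all the others. The formulae then simplify, and
\eqref{delta formula} determines $\delta(\cO)$ as well.

\begin{theorem}\label{two}
Let $M,\La,z$ be as in Theorem~\ref{main}. If $s=1$, all seven dimensions of
$\cO$ equal $\lim_k k^{-1}\log_{m_1}\#\La_k$. If $s=2$, put $\tau=a_2/a_1$ and
\[
P(\lambda)=\lim_{k\to\infty}\frac1k\log\sum_{u\in\pi_1\La_k}
\big(\#(\La_k\cap\pi_1^{-1}u)\big)^\lambda .
\]
Let $c_z$ be the largest $\beta_2(v)$ over the states of rank $1$ with
$*\to v$, or $0$ if there are none. Set
$D(\lambda)=a_1\big(P(\lambda)+(\tau-\lambda)c_z\big)$. Then
\begin{gather*}
\dimM\cO=D(1),\qquad\dimL\cO=\dimdH\cO=\min_{0\le\lambda\le1}D(\lambda),\\
\delta(\cO)=\min\{D(0),D(1)\},\qquad\dimdP\cO=\max\{D(0),D(1)\},\\
\dimbe\cO=a_1P(1)+(a_2-a_1)\gamma_{12},\qquad
\dima\cO=a_1P(0)+a_2\gamma_{12}.
\end{gather*}
\end{theorem}

For a planar Bedford--McMullen digit set with nonzero column sizes $N_i$, we
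have $P(\lambda)=\log\sum_iN_i^\lambda$ and $\gamma_{12}=\log\max_iN_i$, and
$e^{c_z}$ is the endpoint parameter $\eta$ of~\cite{MX}. Theorem~\ref{two}
then gives exactly the formulae of Miao and Xu.

\begin{theorem}\label{sponge}
Let $M=\diag(n_1,\dots,n_d)$ with integers $n_p\ge2$, let
$\emptyset\ne\La\subseteq\prod_p\{0,\dots,n_p-1\}$, and let $z\in\Z^d$. Put
\[
\La^{(i)}=\{\omega\in\La:\pi_i(Mz+\omega)=\pi_iz\}\qquad(0\le i<s),
\]
replacing this set by a singleton if it is empty. Then the formulae of
Theorem~\ref{main} hold with
\[
\gamma_{ij}=\log G_{ij}(1),\qquad
\Phi(t)=\sum_{i=0}^{s-1}\int_{a_i}^{a_{i+1}}\log\#\pi_{j(\xi,t)}\La^{(i)}\,d\xi.
\]
Furthermore, $\delta(\cO)=\min_{t\in\cR}\Phi(t)/(1-t)$ and
\[
\dimL\cO=\dimdH\cO=\inf_{W\in\mathscr W}\sum_{i=0}^{s-1}\int_{a_i}^{a_{i+1}}
\log Z\big(\La^{(i)},(W(\xi/a_j))_{j=1}^s\big)\,d\xi.
\]
\end{theorem}

Three examples explain the form of these results. First, the Hausdorff formula
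is dual to an entropy maximization. In \cite{MX}, one probability vector, used
at all levels below $a_1T$, attains that maximum. Example~\ref{ex:steps} is a
sponge in $\Z^3$ for which no piecewise constant choice with finitely many
pieces attains it. By contrast, compact Bedford--McMullen sponges carry a
Bernoulli measure of full dimension for every $d$~\cite{KP}. Second,
Example~\ref{ex:annuli} shows that $\delta(\cO)<\delta^V(\cO)$ can occur for a
diagonal matrix. Third, diagonalizability cannot be dropped:
Example~\ref{ex:jordan} is a planar orbit for a Jordan block with
\[
\dimL\cO=1,\qquad\dimdH\cO=\tfrac32,\qquad\dimM\cO=2.
\]
We do not determine the dimensions for matrices that are not block-conformal.
Outside Theorems~\ref{two} and~\ref{sponge}, we obtain only the bounds
\eqref{delta formula} for the annular index $\delta$.

Following \cite{MX}, we compare the part of the orbit in a window with finite
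models. Overlaps are handled by grouping digits into long blocks and inserting
short gaps that absorb the carries. The use of level-dependent product measures
comes from Das and Simmons~\cite{DS}. Covers built from digit frequencies in
separate ranges of levels appear, for compact sponges, in the work of
Kolossv\'ary~\cite{Kol} and of Barral and Brunet~\cite{BB}. The function $P_v$
is a weighted pressure of the kind studied in \cite{KPsofic,BF}.

Section~\ref{sec:prelim} deals with carries and entropy.
Section~\ref{sec:models} decomposes the orbit and constructs the models.
Theorem~\ref{main} is proved in Sections~\ref{sec:counts}
and~\ref{sec:hausdorff}, and Theorems~\ref{two} and~\ref{sponge} are deduced in
Section~\ref{sec:special}. Section~\ref{sec:examples} contains the examples.

\section{Preliminaries on carries and entropy}\label{sec:prelim}

Until the end of Section~\ref{sec:special}, $M$ is block-conformal. Each $E_j$
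is the kernel of a rational polynomial in $M$, so the projection
$x\mapsto x^{(j)}$ has a rational matrix. We may therefore choose a norm with
$|x|=\max_j|x^{(j)}|$ such that
\begin{equation}\label{norm}
|Mx|=m_j|x|\quad(x\in E_j),\qquad
|x^{(j)}|\ge1\quad(x\in\Z^d,\ x^{(j)}\ne0).
\end{equation}
All balls refer to this norm. Summing a geometric series gives a constant
$c_0$ with
\begin{equation}\label{c0}
\Big|M^{-k}\sum_{\ell<k}M^\ell\omega_\ell\Big|\le c_0
\qquad(k\ge0,\ \omega_\ell\in\La\cup\{0,z\}).
\end{equation}
Given a representation $x=M^nz+\sum_{\ell<n}M^\ell\omega_\ell$ of an orbit
point, we put $\omega_n=z$ and $\omega_\ell=0$ for $\ell>n$, and we write
$x_\ell=\sum_{p\ge\ell}M^{p-\ell}\omega_p$. Then $x_n=z$, $x_0=x$,
$x_\ell=Mx_{\ell+1}+\omega_\ell$, and
\begin{equation}\label{path}
|x_\ell-M^{-\ell}x|\le c_0.
\end{equation}
Note also that loops can be concatenated:
$L_k(v)+M^kL_{k'}(v)\subseteq L_{k+k'}(v)$.

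\begin{lemma}\label{carries}
\textup{(i)} There are finitely many states.

\textup{(ii)} There is $K\ge1$ such that, for all $j,k,k'$, the map
$(y,y')\mapsto y+M^ky'$ is at most $K$-to-one on $\pi_j\La_k\times\pi_j\La_{k'}$.

\textup{(iii)} Fix a positive multiple $k_1$ of $k_0$ with $m_s^{k_1}\ge4c_0$.
Consider finite sums $x=\sum_bM^{\ell_b}y_b$ and $x'=\sum_bM^{\ell_b}y'_b$,
where $y_b,y_b'\in\La_{k_b}$, $\ell_b\ge0$ and $\ell_b+k_b+k_1\le\ell_{b+1}$.
If $(y_b-y'_b)^{(j)}\ne0$, then $|x-x'|\ge m_j^{\ell_b}/2$.
\end{lemma}

\begin{proof}
(i) A state $v$ has loops $y\in L_k(v)$ with $k$ arbitrarily large, and
$v=M^{-k}v-M^{-k}\pi_iy$. Hence $|v|\le c_0$, and $\pi_i\Z^d$ is a lattice in
its span.

(ii) By \eqref{c0}, the value of $y+M^ky'$ confines $y'$ to a ball of radius $c_0$.

(iii) We may take $b$ to be the largest index with $(y_b-y'_b)^{(j)}\ne0$. Its
contribution to $(x-x')^{(j)}$ has norm at least $m_j^{\ell_b}$. By \eqref{c0},
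the smaller indices contribute at most $2c_0m_j^{\ell_b-k_1}\le m_j^{\ell_b}/2$.
\end{proof}

Part (ii) gives $G_{ij}(k+k')\ge G_{ij}(k)G_{ij}(k')/K$, so the limits
$\gamma_{ij}$ exist by Fekete's lemma.

Let $h$ denote Shannon entropy. For a finitely valued random vector $Y$ in
$\Z^d$, put
\[
\bh(Y)=\big(h(\pi_1Y),\dots,h(\pi_sY)\big).
\]
For a state $v$, let $\cK_v\subset\R^s$ be the set of limits of sequences
$\bh(Y)/k$ in which $k\to\infty$ and $Y$ takes values in $L_k(v)$. Put
$\cK_*=\{0\}$. We use the maximum norm on $\R^s$ and the convention $H_0=0$.
Every $H\in\cK_v$ satisfies $0\le H_1\le\dots\le H_s\le\log\#\La$, and $H_j=0$
when $j$ is at most the rank of $v$.

\begin{lemma}\label{region}
The set $\cK_v$ is nonempty, compact and convex. If $H\in\cK_v$ and $\eps>0$,
then for every large multiple $k$ of $k_0$ there is $Y$ with values in $L_k(v)$
and $|\bh(Y)/k-H|<\eps$. The limits $\beta_j(v)$ and $P_v(w)$ exist, and
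\begin{equation}\label{support}
\beta_j(v)=\max_{H\in\cK_v}H_j,\qquad
P_v(w)=\max_{H\in\cK_v}\sum_{j=1}^sw_j(H_j-H_{j-1}).
\end{equation}
\end{lemma}

\begin{proof}
Nonemptiness and compactness are clear. If $Y\in L_k(v)$ and $Y'\in L_{k'}(v)$
are independent, Lemma~\ref{carries}(ii) gives
\begin{equation}\label{concat}
|\bh(Y+M^kY')-\bh(Y)-\bh(Y')|\le\log K.
\end{equation}
Choose a large $q$ and $Y'\in L_q(v)$ with $\bh(Y')/q$ close to $H$. Given a
multiple $k$ of $k_0$, let $n$ be the largest multiple of $k_0$ with $nq\le k$.
Concatenate $n$ independent copies of $Y'$ and a fixed loop of length
$k-nq<k_0q$. The result $Y\in L_k(v)$ satisfies
\[
|\bh(Y)/k-\bh(Y')/q|\le q^{-1}\log K+O(q/k).
\]
This proves the approximation property. Together with \eqref{concat} for
$k=k'$, it shows that $\cK_v$ is closed under midpoints, and hence convex.

For $Y$ ranging over the random vectors in $D$, we have
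\[
\max_Yh(\pi_jY)=\log\#\pi_jD,\qquad
\max_Y\sum_jw_j\,h(\pi_jY\mid\pi_{j-1}Y)=\log Z(D,w).
\]
The second identity follows by downward induction on $j$ from Gibbs' formula
$\max_p\{w\,h(p)+\sum_up_u\log Z_u\}=w\log\sum_uZ_u^{1/w}$. Taking $D=L_k(v)$
proves \eqref{support}.
\end{proof}

For $v=o$ there are loops of every length, so $k$ need not be a multiple of $k_0$.

A \emph{profile along} an itinerary $\bv$ is a measurable map
$H\colon(0,a_s)\to\R^s$ with $H(\xi)\in\cK_{\bv(\xi)}$ almost everywhere. It is
a \emph{step profile} if it is constant on each interval of a finite partition.
Since $H_j(\xi)=0$ for $\xi>a_j$, we may define, for $0\le t\le1$,
\begin{equation}\label{PhiH}
\Phi_H(t)=\int_0^{a_s}H_{j(\xi,t)}(\xi)\,d\xi
=\sum_{j=1}^s\int_{ta_j}^{a_j}(H_j-H_{j-1})(\xi)\,d\xi.
\end{equation}
The same identity holds for $\Phi_\bv$, with $\beta_j\circ\bv$ in place of $H_j$.
Hence the functions $\Phi_H$, $\Phi_\bv$ and $\Phi$ are nonincreasing, vanish
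at $1$, and have a common Lipschitz constant. By \eqref{support},
$\Phi_H\le\Phi_\bv$ for every $H$ along $\bv$. For each fixed $t$, equality at
$t$ holds for some step profile.

\section{Orbit decomposition and finite models}\label{sec:models}

\subsection{Decomposition of a centered window}

\begin{proposition}\label{upper}
For every $\eps>0$ there is $C$ such that, for all large $T$, the set
$\cO\cap B(0,e^T)$ is a union of at most $T^C$ sets $A$, each of which has a
profile $H$ with
\[
\log N_{e^{tT}}(A)\le T\big(\Phi_H(t)+\eps\big)\qquad(0\le t\le1).
\]
\end{proposition}

\begin{proof}
In this proof, implied constants depend only on $M$, $\La$ and $z$. It suffices
to obtain the bound with $O(\eps)$ in place of $\eps$. For each
$x\in\cO\cap B(0,e^T)$, fix a representation of minimal length $n\ge1$.
By \eqref{path},
\begin{equation}\label{bounded}
|\pi_ix_\ell|\le c_0+1\qquad(\ell\ge a_iT).
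\end{equation}
Minimality makes $x_0,\dots,x_{n-1}$ distinct, so $n\le a_sT+O(1)$.

We first attach an itinerary to $x$. Fix $i<s$ and consider the levels
$\ell\le n$ in $[a_iT,a_{i+1}T)$. Start with the highest such level $\ell$. Let
$\ell'$ be the lowest such level with $\pi_ix_{\ell'}=\pi_ix_\ell$, and repeat
the procedure from $\ell'-1$. No value of $\pi_ix_\ell$ is selected twice, so by
\eqref{bounded} there are $O(1)$ steps. When $\ell'<\ell$, the point
$v=\pi_ix_\ell$ is a state of rank $i$, and we call $[\ell',\ell)$ a \emph{run}
with state $v$. As $i$ varies, we obtain $O(1)$ runs that contain all but $O(1)$
of the levels in $[0,n)$. Read from the top, their states are distinct and form
a chain $*\to v\to v'\to\cdots$. For large $T$, every range $[a_iT,a_{i+1}T)$
below the highest run contains a run. Hence there is an itinerary $\bv$ such
that $\bv(\xi)=v$ whenever $\xi T$ lies in a run with state $v$.

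Next we define the sets $A$. Let $k$ be a large integer depending on $\eps$,
and put $N=\lfloor\eps T/k\rfloor$. Starting from its lower end, cut each run
into \emph{segments} of $N$ blocks of $k$ levels, until fewer than $Nk$ levels
remain. All but $O(\eps T)$ levels of $[0,n)$ lie in segments. To a block
$[q,q+k)$ in a run of rank $i$, attach the triple
\[
(u,u',y)=\Big(\pi_ix_{q+k},\ \pi_ix_q,\ \sum_{p<k}M^p\omega_{q+p}\Big).
\]
These triples range over a finite set independent of $T$. Two points belong to
the same set $A$ if they have the same $n$, the same runs and states, and the
same empirical distribution of triples in every segment. There are at most
$T^C$ such sets.

Fix $A$ and a segment with state $v$, and let $(U,U',Y)$ have the corresponding
empirical distribution. If $(u,u')$ is a value of $(U,U')$, the projected system
has a word leading from $v$ to $u$ and a word leading from $u'$ to $v$. By
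\eqref{bounded}, these words can be chosen of length $O(1)$. Thus, conditional
on $(U,U')=(u,u')$, a vector of the form $y_0+M^pY$, with $y_0$ and $p$ fixed,
lies in $L_{k+O(1)}(v)$. It has the same entropy vector as $Y$. For large $k$,
each conditional entropy vector, divided by $k$, is therefore within $\eps/2$
of $\cK_v$. The mean of the conditional entropy vectors differs from $\bh(Y)$
by at most $h(U,U')=O(1)$. By convexity, $\bh(Y)/k$ is within $\eps$ of a point
of $\cK_v$. Let $H(\xi)$ be this point when $\xi T$ lies in the segment, and
extend $H$ arbitrarily to a profile along $\bv$.

Now fix $t$. Record all the digits outside the segments, and all the digits in
the at most $s$ segments that contain one of the numbers $ta_jT$ in their
interior. There are $e^{O(\eps T)}$ possible records. On each other segment,
$j(\xi,t)$ has a constant value $j$, and we record the sequence of the $N$
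vectors $\pi_jy$. Its empirical distribution is prescribed, so there are at most
$e^{Nh(\pi_jY)}\le e^{Nk(H_j+\eps)}$ possibilities. The total number of records
is at most $\exp(T\Phi_H(t)+O(\eps T))$. If $x,x'\in A$ have the same record,
only levels below $\lfloor ta_jT\rfloor$ contribute to $(x-x')^{(j)}$, for each
$j$. Hence $|x-x'|\le2c_0e^{tT}$ by \eqref{c0}, and the proposition follows.
\end{proof}

\subsection{Models and their measures}

Let $\bv\not\equiv*$ be an itinerary. Choose $0=\xi_0<\dots<\xi_q\le a_s$ so
that $\bv$ equals a state $v_p$ on $(\xi_{p-1},\xi_p)$ and equals $*$ above
$\xi_q$. Every $a_i\le\xi_q$ is then a partition point. Fix connecting words
that realize $*\to v_q\to\dots\to v_1$, and fix a multiple $k$ of $k_0$.

Starting from $z$, apply the first connecting word and then
$\lfloor(\xi_q-\xi_{q-1})T/k\rfloor$ arbitrary loops of length $k$ at $v_q$.
Apply the next connecting word, and continue in the same way down to $v_1$. The
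points obtained form the \emph{model}
\[
\mathcal E_T=\zeta_T+\sum_bM^{\ell_b}L_k(v_{p(b)})\subseteq\cO,
\]
where $\zeta_T\in\Z^d$, and $\ell_b$ is the lowest level of the block $b$. The
blocks with $p(b)=p$ form the $p$th run. It fills $[\xi_{p-1}T,\xi_pT)$ up to
$O(1)$ levels. Here and in the rest of this section, constants may depend on
all the fixed data, but not on $T$ or $t$.

If $a_j\ge\xi_q$, the word has length at most $a_jT+O(1)$. If $a_j<\xi_q$, there
is a level $\ell=a_jT+O(1)$ at which $\pi_jx_\ell$ is a state. In both cases
\eqref{path} gives $|x^{(j)}|=O(e^T)$. Thus
\begin{equation}\label{inside}
\mathcal E_T\subseteq\cO\cap B(0,Ce^T).
\end{equation}

The error term in the next estimate is proportional to $1-t$. This is what the
Hausdorff dimensions require, since their covers may contain cubes of size
comparable with the window.

\begin{proposition}\label{lower}
Let $H$ be a profile along $\bv$ that is constant on each $(\xi_{p-1},\xi_p)$,
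and let $\eps>0$. For every large multiple $k$ of $k_0$ there is $C$ such that,
for all large $T$, some probability measure $\mu$ on $\mathcal E_T$ satisfies
\[
\mu\big(B(\zeta,e^{tT})\big)\le C\exp\big(-T\Phi_H(t)+\eps(1-t)T\big)
\qquad(\zeta\in\R^d,\ 0\le t\le1).
\]
\end{proposition}

\begin{proof}
Put $a=a_1+\dots+a_s$ and $\eps'=\eps/(a+1)$. Let $H^p$ be the value of $H$ on
$(\xi_{p-1},\xi_p)$. By Lemma~\ref{region}, for large $k$ there is
$Y'\in L_{k-k_1}(v_p)$ with $|\bh(Y')/k-H^p|<\eps'$. Fix $y\in L_{k_1}(v_p)$.
Choose all the blocks $Y_b$ independently, giving those in the $p$th run the law
of $Y'+M^{k-k_1}y$. Put $X=\zeta_T+\sum_bM^{\ell_b}Y_b$.

For an integer $0\le n\le T$, let $t_n=1-n/T$ and consider the record
\[
\Xi_n=\big(\pi_{j(\ell_b/T,\,t_n)}Y_b\big)_b.
\]
If two outcomes have different records, they differ in some $Y_b^{(j)}$ with
$\ell_b\ge t_na_jT$. By Lemma~\ref{carries}(iii), the two values of $X$ are then
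at distance at least $e^{T-n}/2$.

Let $I_n$ be minus the logarithm of the probability of the observed value of
$\Xi_n$. It is a sum over $b$ of independent, uniformly bounded terms. For a
block of rank $i$, the term vanishes unless $j(\ell_b/T,t_n)>i$, and this
inequality forces
\[
t_na_{i+1}T\le\ell_b\le a_{i+1}T+O(1).
\]
There are at most $an/k+O(1)$ blocks of this kind. For the other blocks, the
relevant coordinate of $H^{p(b)}$ vanishes too. Comparing the sum of the
entropies with the first integral in \eqref{PhiH}, we get
\[
\mathbb EI_n\ge T\Phi_H(t_n)-\eps'an-O(1).
\]
Since $I_n$ has $O(n+1)$ nonzero terms, Hoeffding's inequality gives
$\mathbb P(I_n<\mathbb EI_n-\eps'n)\le e^{-cn}$, with $c>0$ independent of $n$
and $T$. Hence there is $n_0$, independent of $T$, such that the event
\[
\Omega=\{I_n\ge\mathbb EI_n-\eps'n\text{ for all }n_0\le n\le T\}
\]
has probability at least $1/2$. Let $\mu$ be the law of $X$ conditional on $\Omega$.

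Let $n\ge n_0$ and let $F$ have diameter less than $e^{T-n}/2$. All outcomes
with $X\in F$ have the same record $\Xi_n$. If one of them lies in $\Omega$,
this record has probability at most $\exp(-\mathbb EI_n+\eps'n)$. Therefore
\[
\mu(F)\lesssim\exp(-T\Phi_H(t_n)+\eps n).
\]
For $n<n_0$ the same bound is trivial, because $T\Phi_H(t_n)=O(1)$. Finally, take
$n=\lfloor(1-t)T\rfloor$, cover $B(\zeta,e^{tT})$ by $O(1)$ such sets, and use
the Lipschitz continuity of $\Phi_H$.
\end{proof}

\begin{corollary}\label{counts}
For every itinerary $\bv\not\equiv*$ and $\eps>0$, the partition and $k$ can be
chosen so that, for all large $T$,
\begin{equation}\label{model count}
\log N_{e^{tT}}(\mathcal E_T)\ge T(\Phi_\bv(t)-\eps)\qquad(0\le t\le1).
\end{equation}
Moreover, uniformly in $t\in[0,1]$,
\begin{equation}\label{limit}
\lim_{T\to\infty}\frac1T\log N_{e^{tT}}\big(\cO\cap B(0,e^T)\big)=\Phi(t).
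\end{equation}
\end{corollary}

\begin{proof}
Take a fine finite grid in $[0,1]$. For each grid point $t$, choose a step
profile along $\bv$ with $\Phi_H(t)=\Phi_\bv(t)$. Apply Proposition~\ref{lower}
to these profiles with a common partition and a common $k$. This proves
\eqref{model count} on the grid, with $\eps/2$ in place of $\eps$. Monotonicity
of $N_r$ and the Lipschitz bound extend it to all $t$. Now \eqref{inside} and
Proposition~\ref{upper} give \eqref{limit} for each $t$. The convergence is
uniform because the functions are monotone in $t$ and $\Phi$ is continuous.
\end{proof}

\subsection{Localization in one annulus}

\begin{lemma}\label{annulus}
Let $\bv\not\equiv*$ be an itinerary and let $\eps>0$. For every large $T$ there
is $n$ with $2^n=O(e^T)$ such that
\[
\log N_{e^{tT}}(\cO\cap S_n)\ge T(\Phi_\bv(t)-\eps)
\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
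Take a model satisfying \eqref{model count} with $\eps/2$. A \emph{submodel of
depth $l$} is obtained by fixing the highest $l$ blocks of every run. Only depths
$O(\log T)$ will occur. We claim that there is $l_0$, independent of $T$, with
the following property. For every linear functional $f$ and every $\theta\in\R$,
each submodel of depth $l$ contains a submodel of depth $l+l_0$ that lies either
in $\{f\ge\theta\}$ or in $\{f<\theta\}$.

Write $\osc_Af=\max_Af-\min_Af$. Fix $p$, and let $U$ be the span of the vectors
$M^{-kb}(y-y')$ with $y,y'\in L_k(v_p)$ and $0\le b<d$. By the Cayley--Hamilton
theorem, $U$ contains these vectors for every $b\ge0$. For a linear functional
$\varphi$, put $\sigma_b(\varphi)=\osc_{L_k(v_p)}(\varphi\circ M^{-kb})$. The sum
$\sum_{b<d}\sigma_b$ is a norm on $U^*$, and so
\[
\sigma_b(\varphi)\lesssim m_s^{-kb}\|\varphi|_U\|
\lesssim m_s^{-kb}\sum_{b'<d}\sigma_{b'}(\varphi).
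\]
Choose $l_0$ such that
$\sum_{b\ge l_0}\sigma_b(\varphi)\le\sum_{b<l_0}\sigma_b(\varphi)$ for all
$\varphi$ and $p$.

Write a given submodel as $A+A'$, where $A$ is the contribution of the highest
$l_0$ free blocks of every run. In each run, apply the last inequality to
$\varphi=f\circ M^\ell$, where $\ell$ is the level of the highest free block.
Summing over the runs gives $\osc_{A'}f\le\osc_Af$, that is,
\[
\min_Af+\max_{A'}f\le\max_Af+\min_{A'}f.
\]
If the right side is at least $\theta$, fix the blocks of $A$ so as to maximize
$f$. Otherwise the left side is less than $\theta$, and we fix them so as to
minimize $f$. This proves the claim.

By \eqref{inside}, the annulus containing a point of $\mathcal E_T$ is determined
by the positions of its $d$ coordinates relative to $O(T)$ thresholds $\pm2^i$.
Apply the claim in a binary search over these thresholds, one coordinate at a
time. This produces a submodel $\mathcal E'$ of depth $O(\log T)$ inside a single
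annulus $S_n$, with $2^n=O(e^T)$. The model is a union of $T^{O(1)}$ translates
of $\mathcal E'$. Hence $N_r(\mathcal E')\ge T^{-O(1)}N_r(\mathcal E_T)$ for
every $r$.
\end{proof}

\section{Formulae for the counting dimensions}\label{sec:counts}

\subsection{Centered windows and annuli}

\begin{lemma}\label{shape}
Between consecutive points of $\cR\cup\{1\}$, the function $\Phi$ is a maximum of
finitely many affine functions. On $[0,1)$, the function $\Phi(t)/(1-t)$ attains
its infimum, and it attains its supremum at a point of $\cR$.
\end{lemma}

\begin{proof}
The numbers $a_i$ and $ta_j$ cut $(0,a_s)$ into intervals on which $j(\xi,t)$ is
constant. On each of them, replace an itinerary $\bv$ by a value that maximizes
$\beta_{j(\xi,t)}$ among the values it takes there. The result is an itinerary,
and $\Phi_\bv(t)$ does not decrease. So only finitely many itineraries matter for
each $t$. As $t$ varies between consecutive points of $\cR\cup\{1\}$, the order
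of the cut points is fixed and the interval lengths are affine in $t$. This
proves the first assertion.

An affine function divided by $1-t$ is monotone. On $[\max\cR,1]$ all the affine
functions in question vanish at $1$, so $\Phi(t)/(1-t)$ is constant there. The
second assertion follows.
\end{proof}

\begin{proposition}
The formulae for $\dimM\cO$ and $\dimdP\cO$ in Theorem~\ref{main} hold, and so
does \eqref{delta formula}.
\end{proposition}

\begin{proof}
Taking $t=0$ in \eqref{limit} gives the mass dimension. For $r=2^{nt}$, the same
limit gives
\[
(r2^{-n})^\alpha N_r(\cO\cap V_n)=2^{n(\Phi(t)-\alpha(1-t)+o(1))}
\]
uniformly in $t$. With Lemma~\ref{shape}, this yields the value of $\delta^V(\cO)$
and the upper bound for $\dimdP\cO$.

For the lower bound, let $t<1$ and $0\le\alpha<\Phi(t)/(1-t)$. Choose $\bv$ and
$\eps\in(0,1)$ with $\Phi_\bv(t)\ge\alpha(1-t)+2\eps$, and put $r=e^{tT}$. The
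annulus from Lemma~\ref{annulus} satisfies
$(r2^{-n})^\alpha N_r(\cO\cap S_n)\gtrsim e^{\eps T}$. Also
\[
e^{\eps T}\le N_r(\cO\cap S_n)\lesssim(1+2^n/r)^d.
\]
Hence $n\to\infty$, and $r\le2^{n(1-\eps/(2d))}$ for large $T$. Thus
$\dimdP\cO\ge\alpha$.

Finally, suppose that $\Phi_\bv(t)\ge\alpha'(1-t)$ for all $t$, and let
$0\le\alpha<\alpha'$. Given $\eps_0\in(0,1)$, apply Lemma~\ref{annulus} with
$\eps=(\alpha'-\alpha)\eps_0/4$. Its conclusion at $t=0$ shows that $n\to\infty$.
For large $T$, every $r\in[1,2^{n(1-\eps_0)}]$ has the form $e^{tT}$ with
$t\le1-\eps_0/2$. Therefore
\[
(r2^{-n})^\alpha N_r(\cO\cap S_n)\gtrsim
e^{T((\alpha'-\alpha)(1-t)-\eps)}\ge e^{\eps T}.
\]
Since $\eps_0$ was arbitrary, $\delta(\cO)\ge\alpha$.
\end{proof}

\subsection{Translated windows}

For $1\le r\le R$, put
\[
\Psi(r,R)=\int_0^\infty\gamma_{j(\xi,\log R),\,j(\xi,\log r)}\,d\xi.
\]
The integral is finite because $\gamma_{ii}=0$.

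\begin{proposition}\label{moving}
For every $\eps>0$ there is $C$ such that
\[
\Big|\log\sup_\zeta N_r(\cO\cap B(\zeta,R))-\Psi(r,R)\Big|
\le\eps\log\frac Rr+C\qquad(1\le r\le R).
\]
\end{proposition}

\begin{proof}
Call the integers $\lceil a_p\log r\rceil$ and $\lceil a_p\log R\rceil$,
$1\le p\le s$, \emph{cuts}. At a cut $\ell$, write $i_\ell=j(\ell,\log R)$ and
$j_\ell=j(\ell,\log r)$, so that $i_\ell\le j_\ell$. An interval $[\ell,\ell')$
between consecutive cuts is \emph{active} if $i_\ell<j_\ell$. It then lies in
$[\lceil a_j\log r\rceil,\lceil a_j\log R\rceil)$ for $j=j_\ell$, so its length
is at most $a_s\log(R/r)+1$. Moreover,
\[
\Psi(r,R)=\sum_{[\ell,\ell')\text{ active}}(\ell'-\ell)\gamma_{i_\ell j_\ell}+O(1).
\]

For the upper bound, choose a representation of each $x\in\cO\cap B(\zeta,R)$,
and record $\pi_{j_\ell}x_\ell$ at every cut. By \eqref{path}, this record
determines $x$ up to distance $O(r)$. Also by \eqref{path}, $\pi_{i_\ell}x_\ell$
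lies within $c_0+1$ of $M^{-\ell}\pi_{i_\ell}\zeta$, so it has $O(1)$ possible
values. In particular, there are $O(1)$ possible entries at every cut with
$i_\ell=j_\ell$, including the highest cut.

Let $[\ell,\ell')$ be active, put $k=\ell'-\ell$, and suppose that the entry at
$\ell'$ is known. It determines $\pi_{j_\ell}x_{\ell'}$. The vector
$y=x_\ell-M^kx_{\ell'}$ lies in $\La_k$, in $\{0\}$, or in $M^qz+\La_q$ for some
$0\le q<k$. Each of these $k+2$ sets is contained in a translate of $\La_k$, and
$\pi_{i_\ell}y$ has $O(1)$ possible values. Hence the entry at $\ell$ has
$O(kG_{i_\ell j_\ell}(k))$ possible values. Multiplying these bounds and using
$\log G_{ij}(k)=k\gamma_{ij}+o(k)$ proves the upper estimate.

For the lower bound, consider the active intervals of length $k>k_1$. For each,
choose a set $D_\ell\subseteq\La_{k-k_1}$ of cardinality
$G_{i_\ell j_\ell}(k-k_1)$ on which $\pi_{i_\ell}$ is constant and $\pi_{j_\ell}$
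is injective. Fixing all other digits of a long word shows that $\cO$ contains a
translate of $\sum_\ell M^\ell D_\ell$. The $E_p$-component of this sum varies
only through intervals with $i_\ell<p$, and these lie below
$\lceil a_p\log R\rceil$. So the sum has diameter $O(R)$. Two different choices
differ, in some $D_\ell$, in a component $p\le j_\ell$. Since $m_p^\ell\ge r$,
Lemma~\ref{carries}(iii) puts the corresponding points at distance at least $r/2$.
Thus $N_r(\cO\cap B(\zeta,R))\gtrsim\prod_\ell\#D_\ell$ for some $\zeta$.
\end{proof}

\begin{corollary}
The formulae for $\dimbe\cO$ and $\dima\cO$ in Theorem~\ref{main} hold.
\end{corollary}

\begin{proof}
We have $\Psi(1,R)=\log R\cdot\sum_{i<s}(a_{i+1}-a_i)\gamma_{is}$, which gives
the Beurling dimension. Choosing the components one at a time shows that
$G_{ij}(k)\le\prod_{i<p\le j}G_{p-1,p}(k)$. Hence
$\gamma_{ij}\le\sum_{i<p\le j}\gamma_{p-1,p}$, and
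\[
\Psi(r,R)\le\log\frac Rr\cdot\sum_{p=1}^sa_p\gamma_{p-1,p}.
\]
Equality holds when the intervals $[a_p\log r,a_p\log R)$ are disjoint, as they
are for $r=R^{\max\cR}$. This gives the Assouad dimension.
\end{proof}

\section{Discrete Hausdorff dimensions via profiles and pressure}\label{sec:hausdorff}

For a profile $H$, put
\[
\Delta(H)=\inf_{0\le t<1}\frac{\Phi_H(t)}{1-t},\qquad\Delta=\sup_H\Delta(H),
\]
where the supremum is over the profiles along all itineraries.

\subsection{The variational problem}

\begin{lemma}\label{compact}
\textup{(i)} The supremum defining $\Delta$ is attained.

\textup{(ii)} If $\alpha>\Delta$, there is $t_1<1$ such that every profile
satisfies $\Phi_H(t)<\alpha(1-t)$ for some $t\le t_1$.

\textup{(iii)} The supremum of $\Delta(H)$ over step profiles equals $\Delta$.
\end{lemma}

\begin{proof}
We first show that the set of profiles is weakly compact in $L^2$. Given a
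sequence of profiles, pass to a subsequence that converges weakly and whose
itineraries have the same ordered list of values and convergent jump points. The
limiting step function is an itinerary. Since each $\cK_v$ is closed and convex,
the weak limit is a profile along it.

Each map $H\mapsto\Phi_H(t)$ is weakly continuous. So $\Delta(H)$ is upper
semicontinuous, which gives (i). For $\alpha>\Delta$, the open sets
$\{H:\Phi_H(t)<\alpha(1-t)\}$, $0\le t<1$, cover the set of profiles. A finite
subcover gives (ii).

For (iii), let $H$ be a profile along $\bv$. Choose $t_*\in(\max\cR,1)$ such that
$\bv$ is constant on each of the disjoint intervals $(t_*a_j,a_j)$. Divide each
of these into $N$ equal parts. Divide the rest of $(0,a_s)$ into intervals of
length at most $1/N$ on which $\bv$ is constant. Averaging $H$ over all these
intervals gives a step profile $H'$. By \eqref{PhiH}, on $[t_*,1]$ the function
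$\Phi_{H'}$ is the linear interpolant of $\Phi_H$ at $N+1$ equally spaced points.
Thus $\Phi_{H'}(t)\ge\Delta(H)(1-t)$ there. On $[0,t_*]$ we have
$|\Phi_{H'}-\Phi_H|=O(1/N)$. Letting $N\to\infty$ proves (iii).
\end{proof}

\begin{lemma}\label{dual}
The right side of \eqref{H formula} equals $\Delta$.
\end{lemma}

\begin{proof}
For a profile $H$ and $W\in\mathscr W$, set
\[
\langle H,W\rangle=\int_0^{a_s}\sum_{j=1}^sW(\xi/a_j)(H_j-H_{j-1})(\xi)\,d\xi.
\]
Let $\rho$ be the finite measure on $[0,1)$ with $\rho([0,u])=W(u)$ for almost
every $u\in(0,1)$. By Fubini's theorem and \eqref{PhiH},
\[
\int(1-t)\,d\rho(t)=1,\qquad\int\Phi_H\,d\rho=\langle H,W\rangle.
\]
For every $t<1$ and $\eps\in(0,1)$, the measure with mass $\eps$ at $0$ and mass
$(1-\eps)/(1-t)$ at $t$ arises in this way. Hence
$\inf_W\langle H,W\rangle=\Delta(H)$.

We use the following case of Fan's minimax theorem~\cite{Fan}. If $X$ is compact
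and convex, $Y$ is convex, and $F\colon X\times Y\to\R$ is affine in each variable
and continuous in the first, then $\max_X\inf_YF=\inf_Y\max_XF$. The profiles
along a fixed $\bv$ form a weakly compact convex set, so
\[
\max_{H\text{ along }\bv}\Delta(H)
=\inf_W\max_{H\text{ along }\bv}\langle H,W\rangle.
\]
By \eqref{support}, the inner maximum is at most the integral in
\eqref{H formula}. Choosing $H(\xi)$ to be the first best point in a fine finite
net of $\cK_{\bv(\xi)}$ shows that it equals that integral. Now maximize over
$\bv$, using Lemma~\ref{compact}(i).
\end{proof}

\subsection{Covers and measures on the orbit}

\begin{proposition}\label{hausdorff}
We have $\dimL\cO=\dimdH\cO=\Delta$.
\end{proposition}

\begin{proof}
Let $\alpha'>\alpha>\Delta$, and take $t_1$ from Lemma~\ref{compact}(ii). Apply
Proposition~\ref{upper} with $\eps=(\alpha'-\alpha)(1-t_1)/2$. For each set $A$,
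choose $t\le t_1$ with $\Phi_H(t)<\alpha(1-t)$, and cover $A$ at scale $e^{tT}$.
Then
\[
e^{-\alpha'T}\mathscr H_{\alpha'}(A)\lesssim
e^{T(\Phi_H(t)+\eps-\alpha'(1-t))}\le e^{-\eps T}.
\]
Take $e^T$ to be a large constant multiple of $2^n$ and sum over $A$. This gives
$\nu_{\alpha'}(\cO,n)\lesssim n^C2^{-\eps n}$, which is summable. Hence
$\dimL\cO\le\dimdH\cO\le\Delta$.

Now let $0<\alpha<\Delta$. By Lemma~\ref{compact}(iii), some step profile has
$\Delta(H)>\alpha$. Apply Proposition~\ref{lower} with $\eps=\Delta(H)-\alpha$
and with $e^T$ a small constant multiple of $2^n$. By \eqref{inside}, we obtain a
probability measure $\mu$ on $\cO\cap V_n$ such that
$\mu(B(\zeta,r))\lesssim(r2^{-n})^\alpha$ for $1\le r\le e^T$. For $r>e^T$ this
bound is trivial. Consequently, for all large $n$,
\[
1\lesssim2^{-n\alpha}\mathscr H_\alpha(\cO\cap V_n)
\le\sum_{l=1}^n2^{-(n-l)\alpha}\nu_\alpha(\cO,l).
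\]
So $\nu_\alpha(\cO,l)$ does not tend to zero. This proves $\dimL\cO\ge\Delta$.
\end{proof}

Together with Lemma~\ref{dual} and Section~\ref{sec:counts}, this completes the
proof of Theorem~\ref{main}.

\section{Two expansion rates and sponges}\label{sec:special}

\begin{proof}[Proof of Theorem~\ref{two}]
If $s=1$, the itinerary $\bv\equiv o$ is optimal, $\Phi(t)=a_1\gamma_{01}(1-t)$,
and $P_o(w)=w_1\gamma_{01}$. Every formula in Theorem~\ref{main} gives
$a_1\gamma_{01}$.

Let $s=2$. A state of rank $1$ has $\beta_1(v)=0$ and $P_v(w)=w_2\beta_2(v)$.
Consider the itinerary that equals $o$ on $(0,a_1)$ and, on $(a_1,a_2)$, equals
a state realizing $c_z$, or $*$ if there is none. It is optimal in every formula,
so $\delta(\cO)=\delta^V(\cO)$. The function $\Phi$ is affine on $[0,1/\tau]$ and
on $[1/\tau,1]$, with
\begin{equation}\label{planar Phi}
\Phi(t)=D(0)(1-t)+\big(D(1)-D(0)\big)(1-\tau t)_+.
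\end{equation}
Since $\gamma_{01}=P(0)$ and $\gamma_{02}=P(1)$, only the Hausdorff formula remains.

By Lemma~\ref{region},
$P(\lambda)=\max_{H\in\cK_o}\big((1-\lambda)H_1+\lambda H_2\big)$ for
$0\le\lambda\le1$. Also $P_o(w)=w_1P(w_2/w_1)$. Given $\theta\ge0$, take
$W(u)=(1+\theta)u^\theta$ and $\lambda=\tau^{-\theta}$. The integral in
\eqref{H formula} equals
\[
a_1P(\lambda)+a_2(1-\tau^{-1-\theta})c_z=D(\lambda).
\]
As $D$ is continuous, $\Delta\le\min D$.

Conversely, the minimax theorem provides $H\in\cK_o$ with
\[
a_1\big((1-\lambda)H_1+\lambda H_2+(\tau-\lambda)c_z\big)\ge\min D
\qquad(0\le\lambda\le1).
\]
Let $H'$ be the profile equal to $H$ on $(0,a_1)$ and to $(0,c_z)$ on $(a_1,a_2)$.
The cases $\lambda=1$ and $\lambda=0$ say that $\Phi_{H'}(t)\ge(1-t)\min D$ at
$t=0$ and at $t=1/\tau$. Since $\Phi_{H'}$ is affine between $0$, $1/\tau$ and $1$,
this holds for all $t$. Hence $\Delta\ge\min D$.
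\end{proof}

\begin{proof}[Proof of Theorem~\ref{sponge}]
Here a point of $M^kx+\La_k$ determines $x$: divide its $p$th coordinate by
$n_p^k$ and take the integer part. It follows that all coordinates of a state $v$
lie in $\{0,-1\}$, and that in the projected system $v$ can be reached only from
itself. So the only possible state of rank $i$ with $*\to v$ is $v=\pi_iz$. It
occurs exactly when the set defining $\La^{(i)}$ is nonempty, and its loops are
then all the words over $\La^{(i)}$.

These defining sets decrease with $i$. Hence the function that equals $\pi_iz$ on
$(a_i,a_{i+1})$ when this is a state, and $*$ otherwise, is an itinerary. It
dominates every other itinerary. Uniqueness of finite positional expansions
identifies $\pi_jL_k(\pi_iz)$ with $(\pi_j\La^{(i)})^k$, compatibly for all $j$.
Therefore
\[
\beta_j(\pi_iz)=\log\#\pi_j\La^{(i)},\qquad
P_{\pi_iz}(w)=\log Z(\La^{(i)},w),\qquad G_{ij}(k)=G_{ij}(1)^k.
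\]
The two ends of \eqref{delta formula} agree. Since $\Phi$ is affine between
consecutive points of $\cR\cup\{1\}$, the minimum there is attained in $\cR$.
\end{proof}

\begin{remark}\label{sponge region}
For a sponge and a state $v=\pi_iz$, independent digits show that
$\bh(Y)\in\cK_v$ for every random digit $Y\in\La^{(i)}$. By subadditivity and
concavity of entropy, every point of $\cK_v$ is coordinatewise at most such a vector.
\end{remark}

\section{Examples and the role of the hypotheses}\label{sec:examples}

\subsection{An optimal profile with infinitely many steps}

For $s=2$, we have seen that a profile with two steps attains $\Delta$. With three
expansion rates, no finite number of steps need suffice.

\begin{example}\label{ex:steps}
Let $L$ be a large integer, $m=3^L$, $M=\diag(m^4,m^2,m)$ and $z=(0,1,0)$. Put
$(N_0,N_1,N_2)=(2,1,3)$ and
\[
\La=\{(i,j,l)\in\Z^3:0\le i\le2,\ 0\le j<N_i^L,\ 0\le l<N_i\}.
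\]
Then $\Delta(H)<\dimdH\cO$ for every step profile $H$.
\end{example}

\begin{proof}
Here $a_2=2a_1$ and $a_3=4a_1$. Put $c=\log2$. For $0\le y\le\log3$, let $f(y)$ be
the largest entropy of a probability vector $\sigma$ on $\{0,1,2\}$ with
$\sum_i\sigma_i\log N_i=y$. The function $f$ is strictly concave and is smooth in
the interior. It is largest at $\frac13\log6<c$.

By Remark~\ref{sponge region}, the vectors
\[
\Gamma(y)=\big(f(y),\ f(y)+Ly,\ f(y)+(L+1)y\big)
\]
belong to $\cK_o$, and every point of $\cK_o$ is dominated by one of them. On
$(a_1,a_2)$ the largest possible value of a profile is $(0,Lc,(L+1)c)$. On
$(a_2,a_3)$ every profile vanishes.

Given a sequence $\by=(y_n)_{n\ge0}$ in $[0,\log3]$, let $H^\by$ take these
largest values above $a_1$, and the value $\Gamma(y_n)$ on
$J_n=(2^{-n-1}a_1,2^{-n}a_1)$. Set $y_{-1}=c$ and $y_{-2}=0$. By \eqref{PhiH},
\[
\Phi_{H^\by}(2^{-N-1})=a_1\sum_{n=0}^N2^{-n-1}g_n(\by),\qquad
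g_n(\by)=f(y_n)+2Ly_{n-1}+4y_{n-2},
\]
and $\Phi_{H^\by}$ is affine between consecutive powers of $2$.

Fix a nondegenerate compact interval $J\subset(\frac13\log6,\log3)$ centered at
$c$. On $J$, the function $-f'$ is positive and bounded. For large $L$, the right
sides of the equations
\[
y_n=c+\frac{f(y_0)-f(y_{n+1})-4y_{n-1}}{2L}\qquad(n\ge0)
\]
define a contraction of $J^{\N_0}$ in the supremum metric. Let $\by$ be its fixed
point. The equations say that $g_n(\by)$ has a value $g$ independent of $n$. Hence
$\dimdH\cO\ge\Delta(H^\by)=a_1g$.

In the same way, for large $L$ the equations $\rho_n=-f'(y_n)/(L+\rho_{n+1})$ have
a solution with $0<\rho_n\le1/2$. Put $w_0=1$ and $w_{n+1}=\rho_nw_n$, so that
\[
w_nf'(y_n)+Lw_{n+1}+w_{n+2}=0.
\]
Up to an additive constant, the functional
$\mathcal L(\by')=\sum_{n\ge0}2^{-n}w_ng_n(\by')$ equals
\[
\sum_{n\ge0}2^{-n}\big(w_nf(y_n')+(Lw_{n+1}+w_{n+2})y_n'\big).
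\]
By strict concavity, $\by$ is its unique maximizer.

Suppose that a step profile $H$ has $\Delta(H)\ge a_1g$. Choose $y_n'$ so that
$\Gamma(y_n')$ dominates the mean of $H$ on $J_n$. Since $H$ is constant near $0$,
we can take $\by'$ eventually constant. The first integral in \eqref{PhiH} shows
that $\Phi_{H^{\by'}}\ge\Phi_H$ at every power of $2$. Thus the sums
$\Sigma_N=\sum_{n\le N}2^{-n}(g_n(\by')-g)$ are nonnegative. Summation by parts gives
\[
\mathcal L(\by')-\mathcal L(\by)=\sum_{N\ge0}(w_N-w_{N+1})\Sigma_N\ge0.
\]
So $\by=\by'$ is eventually constant. But the equation $g_n(\by)=g$ determines
$y_{n-2}$ from $y_{n-1}$ and $y_n$. Downward induction gives $y_{-2}=y_{-1}$, that
is, $0=c$. This contradiction proves the claim.
\end{proof}

\subsection{Annuli versus windows}

\begin{example}\label{ex:annuli}
There is an orbit $\cO$, with $M$ diagonal, for which $\delta(\cO)<\delta^V(\cO)$.
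\end{example}

\begin{proof}
We construct three sponges that are large at different scales, and place them in
one orbit so that no annulus meets all three.

Call an orbit of the origin \emph{binary} if its matrix is diagonal with entries
in $\{64,64^2,64^4\}$ and its digit set contains $0$ and consists of vectors with
entries in $\{0,1\}$. Products of binary orbits are binary, and by \eqref{limit}
their functions $\Phi$ add. The digit set $\{0,1\}\subset\Z$ gives a positive
multiple of $1-t$. For $\tau\in\{2,4\}$, consider the planar digit sets
$\{(0,0),(1,0),(1,1)\}$ and $\{(0,0),(1,0),(0,1)\}$. The coefficient of
$(1-\tau t)_+$ in \eqref{planar Phi} is $a_1\log\frac32>0$ for the first and
$a_1\log\frac34<0$ for the second.

Put $(t_1,t_2,t_3)=(0,\frac14,\frac12)$. Let $F_p$ be the linear combination of
$1-t$, $(1-2t)_+$ and $(1-4t)_+$ with $F_p(t_p)=3$ and $F_p(t_q)=-1$ for $q\ne p$.
Then $\max_pF_p\ge1$ on $[0,\frac12]$. After adding a large common multiple of
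$1-t$, each $F_p$ is a nonnegative combination of the five functions $\Phi$ just
described. Multiply by a large constant and round the coefficients to integers.
We obtain $\alpha>0$ and three binary orbits $B_p$ whose functions $\Phi_p$ satisfy
\begin{equation}\label{three}
\Phi_p(t_q)\le\alpha(1-t_q)-2\quad(p\ne q),\qquad
\max_p\Phi_p(t)\ge\alpha(1-t)+2\quad(0\le t\le\tfrac12).
\end{equation}
By adding zero coordinates, we may assume that they have a common matrix $M'$.
Let $D_p$ be their digit sets.

Put $(v_1,v_2,v_3)=(25,28,35)$, let $Q$ be a large power of $64$, and take
\[
M=\diag(Q,M'),\qquad
\La=\bigcup_{p=1}^3\Big(\{(v_p,0)\}\cup\big(\{(1-Q)v_p\}\times v_pD_p\big)\Big),
\qquad z=0.
\]
Since $\#\La$ does not depend on $Q$, we may assume $Q>\#\La$. Let
$\cO_p\subseteq\cO$ be the orbit of $(v_p,0)$. It contains $\{v_p\}\times v_pB_p$,
so $\Phi\ge\max_p\Phi_p$. As $\Phi_p(t)/(1-t)$ is constant on $[\frac12,1)$, it
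follows from \eqref{three} that $\delta^V(\cO)>\alpha$.

The digits in $\{(1-Q)v_p\}\times v_pD_p$ fix the first coordinate $v_p$. Every
other digit sends it to $Q\theta+v_q$ for some $q$, where $\theta=v_p$ or
$\theta=v_p-v_q\ne0$. After $l$ further steps, the first coordinate is within
$70Q^l$ of $Q^{l+1}\theta$. These last $l+1$ digits contribute at most $70Q^l$ to
each other coordinate. The earlier digits contribute to such a coordinate either
$0$ or a number in $64^iv_p[1,\frac{64}{63}]$ for some $i$. Consequently, for
$x\in\cO_p$, the norm $\|x\|_\infty$ is within $2\%$ of a power of $64$ times an
element of $\Theta_p$, where
\[
\Theta_1=\{3,10,25\},\qquad\Theta_2=\{3,7,28\},\qquad\Theta_3=\{7,10,35\}.
\]
So $\|x\|_\infty$ is not a power of $2$, and $\lfloor\log_2\|x\|_\infty\rfloor$
lies, modulo $6$, in $\{1,3,4\}$, $\{1,2,4\}$ or $\{2,3,5\}$, respectively. These
three sets have no common element. Hence every annulus misses some $\cO_q$.

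The same description bounds the covering numbers. A point of $\cO_p\cap B(0,e^T)$
keeps the first coordinate $v_p$ until its last $T/\log Q+O(1)$ digits. There are
$O(e^T)$ words of at most that length. Thus $\cO_p\cap B(0,e^T)$ lies in $O(e^T)$
translates of $\{v_p\}\times v_p(B_p\cap B(0,Ce^T))$. If the first digit applied
to $z$ is not of the form $(v_p,0)$, the first coordinate escapes at once, so
$B(0,e^T)$ contains only $O(e^T)$ further points of $\cO$. If $S_n$ misses $\cO_q$
and $r=2^{nt_q}$, then \eqref{three} gives
\[
N_r(\cO\cap S_n)\le2^{n(\alpha(1-t_q)-1+o(1))}.
\]
Since $r\le2^{n/2}$, we conclude that $\delta(\cO)\le\alpha$.
\end{proof}

\subsection{Matrices that are not block-conformal}

\begin{example}\label{ex:jordan}
Let $M=\left(\begin{smallmatrix}2&2\\0&2\end{smallmatrix}\right)$,
$\La=\{0,1\}^2$ and $z=(0,1)$. Then $\dimL\cO=1$, $\dimdH\cO=3/2$ and $\dimM\cO=2$.
\end{example}

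\begin{proof}
We have $M^\ell(i,j)=2^\ell(i+\ell j,j)$. For $y=\sum_\ell j_\ell2^\ell$ in binary
notation, put $g(y)=\sum_\ell\ell j_\ell2^\ell$. Then
\[
A_k:=M^kz+\La_k=\{(x,y)\in\Z^2:2^k\le y<2^{k+1},\ 0\le x-g(y)<2^k\}.
\]
This set has $4^k$ points, all with maximum norm in $[k2^k,3k2^k]$. Hence
$\dimM\cO=2$.

Since $0\le ky-g(y)\le2^{k+1}$, the set $A_k$ lies in the strip
$|y-x/k|\le2^{k+1}/k$. It is therefore covered by $O(k^2)$ squares of side $2^k/k$.
Let $1\le\alpha\le2$. A square of side $r\ge1$ contains
\[
O\big(r\min\{r,2^k/k\}\big)=O\big(r^\alpha(2^k/k)^{2-\alpha}\big)
\]
lattice points of the strip. These two facts give
\[
(k2^k)^{-\alpha}\mathscr H_\alpha(A_k)\asymp k^{2-2\alpha}.
\]
Each $A_k$ meets $O(1)$ annuli, all of size comparable with $k2^k$, and each annulus
meets $O(1)$ of the sets $A_k$. So $\nu_\alpha(\cO,n)$ tends to zero exactly when
$\alpha>1$, and is summable exactly when $\alpha>3/2$. For $\alpha<1$ we have
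$\nu_\alpha\ge\nu_1$, so neither holds.
\end{proof}

\begin{remark}
The condition on conjugate eigenvalues cannot be omitted from Theorem~\ref{main}
either. Let $M=\left(\begin{smallmatrix}3&1\\1&2\end{smallmatrix}\right)$, with
eigenvalues $m_{1,2}=(5\pm\sqrt5)/2$, and let $\La$ be a complete set of residues
modulo $M\Z^2$. Here $\pi_1$ is injective on $\Z^2$, so the Beurling formula would
give $\log5/\log m_1<2$. However, the $(m_1m_2)^k$ points of $\La_k$ lie in
$O((m_1/m_2)^k)$ balls of radius $m_2^k$, and hence $\dimbe\cO=2$. We do not know
whether the mass dimension of every orbit exists for matrices of this kind.
\end{remark}

\end{document}
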